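# Exponentially many distant triangulations of a 4-manifold, from one numerical invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lishak and Nabutovsky proved that every compact PL 4-manifold has exponentially many triangulations with at most $N$ simplices whose pairwise bistellar distances exceed any fixed tower of exponentials in $N$. We give a short proof in which the triangulations are distinguished by a single number, an isoperimetric constant. The proof gives a tower of height linear in $N$. It also gives the companion theorem on balanced presentations of the trivial group, with two generators instead of four.

## 1. Introduction

Put $\exp_0(x)=x$, $\exp_{m+1}(x)=2^{\exp_m(x)}$ and $\operatorname{Tow}(n)=\exp_n(1)$. A *triangulation* of a PL manifold $M$ is a simplicial complex PL homeomorphic to $M$, taken up to isomorphism. Its *size* is its number of simplices. The *distance* between two triangulations is the least number of bistellar moves joining them.

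The *length* of a presentation is the number of generators plus the total length of the relators. A presentation is *balanced* if it has as many relators as generators. As in [LN2], the *Tietze moves* with parameter $N\ge2$ are the following operations and their inverses:

- insert a cancelling pair of letters in a relator;
- cyclically permute a relator, invert it, or multiply it by another relator;
- add an empty relator;
- add a generator $g$ and a relator $gv$, where $v$ is a word of length less than $N$ in the old generators.

### Previous results

Nabutovsky [N] found exponentially many mutually distant triangulations of every closed manifold of dimension at least five, and of certain 4-manifolds. His argument uses undecidability results that are not known for $S^4$. Bridson [B] and Lishak [L] independently constructed balanced presentations of the trivial group whose distance from the trivial presentation exceeds every fixed tower of exponentials. These gave pairs of distant triangulations in dimension four [LN1].

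The best previous results are those of Lishak and Nabutovsky [LN2, Theorems A, B, C]. They give absolute constants $C>1$ and $c>0$ such that, for every $m$ and all large $N$, the following families exist with pairwise distances greater than $\exp_m(N)$:

- **(A)** more than $C^N$ triangulations of size less than $N$ of any given compact PL 4-manifold;
- **(B)** more than $C^N$ balanced four-generator presentations of the trivial group of length at most $N$;
- **(C)** more than $N^{cN}$ balanced presentations of the trivial group of length at most $N$, with relators of length 2 or 3 and each generator in at most three relators.

### Results

**Theorem 1.** There are absolute constants $C>1$ and $c>0$ with the following property. Let $M$ be a compact PL 4-manifold, with or without boundary. For all large $N$, there are more than $C^N$ triangulations of $M$ of size less than $N$ whose pairwise distances exceed $\operatorname{Tow}(\lfloor cN\rfloor)$.

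**Theorem 2.** There are absolute constants $C>1$ and $c>0$ such that, for all large $N$, the following families of balanced presentations of the trivial group exist. Their members have length at most $N$, and any two members are more than $\operatorname{Tow}(\lfloor\log_2(cN)\rfloor)$ Tietze moves apart.

- **(a)** More than $C^N$ presentations with two generators, or with any other fixed number of generators greater than two.
- **(b)** More than $N^{cN}$ presentations with relators of length 2 or 3 and each generator in at most three relators.

Both towers eventually exceed $\exp_m(N)$ for each $m$, so these theorems contain (A), (B) and (C). The linear height in Theorem 1 is new. So is the two-generator case of Theorem 2, which was left open at the end of [LN2, §1]. We do not discuss the further applications in [LN2], to Riemannian metrics and to homotopy equivalences of 2-complexes.

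### The simplification

The proof in [LN2] encodes a binary word in a presentation and shows that an "effective isomorphism" must preserve that word. This takes effective small cancellation theory, effective versions of arguments of Collins and Brunner, and ten successive lemmas normalizing a homomorphism. The triangulations are then obtained through a variant of (C).

We replace this rigidity argument by one number. Let $h$ be the logarithm of the isoperimetric constant. A bistellar move changes $h$ by $O(1)$. The corresponding fact for Tietze moves was used in [B, L] to show that one presentation is far from the trivial one. Our observation is that $h$ can be *prescribed* up to a small error. We realize $h\approx j$ for every integer $j$ computed by a short program. There are exponentially many such integers with enormous gaps between them, and this proves the theorem for $S^4$. A folding argument then handles arbitrary fundamental groups.

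No result of [B, L, LN1, LN2] is used. We need van Kampen's lemma [LS], standard PL topology [RS], and the classical theorem of Andrews and Curtis stated in §5.

## 2. The invariant

A *complex* is a finite connected simplicial complex or combinatorial 2-complex, with a base vertex. A presentation is a complex with one vertex. Let $F(Z)$ be the fundamental group of the 1-skeleton of a complex $Z$.

For $\gamma\in F(Z)$, let $|\gamma|$ be the length of the reduced edge loop representing it. Its *area* $\|\gamma\|\in[0,\infty]$ is the least number of conjugates of boundaries of 2-cells, or their inverses, with product $\gamma$. Area is subadditive and invariant under conjugation and inversion. We say that replacing $\gamma$ by $\gamma'$ *costs* $\|\gamma^{-1}\gamma'\|$. Define

$$a(Z)=\inf\{a\ge1:\ \|\gamma\|\le a|\gamma|\text{ for all }\gamma\in F(Z)\},\qquad h(Z)=\log_2a(Z).$$

A spanning tree determines a basis of $F(Z)$, and each $\gamma$ is a product of at most $|\gamma|$ basis loops and their inverses. Hence

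$$a(Z)\le\max\{1,\ \|\xi\|:\ \xi\text{ a basis loop}\},\tag{2.1}$$

with equality for presentations.

For $\lambda\ge1$, a *$\lambda$-map* $Z\to Z'$ is a homomorphism $f:F(Z)\to F(Z')$ such that:

1. $|f\gamma|\le\lambda|\gamma|$ and $\|f\gamma\|\le\lambda\|\gamma\|$ for every $\gamma$;
2. every $\gamma'\in F(Z')$ can be replaced, at cost at most $\lambda|\gamma'|$, by some $f\gamma$ with $|\gamma|\le\lambda|\gamma'|$.

If such a map exists, then $a(Z')\le\lambda+\lambda^2a(Z)$, so

$$h(Z')\le h(Z)+1+2\log_2\lambda.\tag{2.2}$$

A $\lambda$-map followed by a $\mu$-map is a $2\lambda\mu^2$-map.

**Lemma 3.** Each of the following operations has $\lambda$-maps in both directions.

- **(i)** Moving the base vertex along $n$ edges, or collapsing a spanning tree with $n$ edges. Here $\lambda=2n+1$.
- **(ii)** A Tietze move with parameter $N$. Here $\lambda=N$.
- **(iii)** *Elimination.* In a presentation of length $\ell$, suppose each of the generators $g_1,g_2,\dots$ has a defining relator, which expresses $g_i$ as a word of bounded length not involving $g_i,g_{i+1},\dots$. Remove these generators and relators by substitution. Here $\lambda=2^{O(\ell)}$.
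- **(iv)** *Adding a patch.* Pass from a simplicial complex $Z$ to $Z\cup K$, where $K$ has bounded size and both $K$ and $K\cap Z$ are nonempty, connected and simply connected. Here $\lambda=O(1)$.
- **(v)** Subdividing each cell of a 2-complex into boundedly many simplices. Here $\lambda=O(1)$.

*Proof.* In (i), the natural isomorphism preserves area and distorts length by a factor of at most $2n+1$.

In the other cases we give an inclusion $\iota$ of free groups and a retraction $f$ onto the smaller group. Both will multiply length and area by at most $\lambda$, and replacing $\gamma$ by $\iota f\gamma$ will cost at most $\lambda|\gamma|$. Both are then $\lambda$-maps. It suffices to check these bounds on edges and 2-cells.

In (ii), use the identity, or put $f(g)=v^{-1}$ if a generator is added.

In (iii), let $f$ be the substitution. By induction, $f(g_i)$ has length $2^{O(i)}$, and replacing $g_i$ by it costs $2^{O(i)}$. The map $f$ sends each relator to 1 or to a relator. Each relator of the resulting presentation is $f(r)$ for an original relator $r$, so it has area $2^{O(\ell)}$ in the original presentation.

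In (iv), first move the base vertex into $Z$ if necessary. Send each new vertex to a vertex of $K\cap Z$, and each new edge to a shortest path in $K\cap Z$ between the images of its ends. There are finitely many possible pairs $(K,K\cap Z)$. So loops of bounded length in $K$, or in $K\cap Z$, have bounded area there, which gives all the bounds.

In (v), push the new edges of each 2-cell to its boundary in the same way. Again there are only finitely many configurations. ∎

A bistellar move $T\to T'$ in dimension four replaces one 4-ball in $\partial\Delta^5$ by the complementary ball. The complex $T\cup\Delta^5=T'\cup\Delta^5$ is obtained from each of $T$ and $T'$ by adding a patch. Thus **a bistellar move has $O(1)$-maps in both directions.**

## 3. Prescribing the invariant

Write $[a,b]=aba^{-1}b^{-1}$, and put

$$r_1=yxy^{-1}x^{-2},\qquad r_2=txt^{-1}y^{-1}.$$

For a word $Y$, put $w=[YxY^{-1},x]$ and define

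$$R(Y)=tw\cdot tw^2\cdot tw^3\cdot tw^4\cdot tw^5\cdot t^{-1}w^6\cdot t^{-1}w^7\cdot t^{-1}w^8\cdot t^{-1}w^9,$$

$$P(Y)=\langle x,y,t\mid r_1,\ r_2,\ R(Y)\rangle.$$

**Proposition 4.** For $j\ge1$, we have $h(P(y^j))=j+O(1)$.

The lower bound follows Lishak's idea [L] of applying Euler's formula to the graph of $t$-corridors. The distinct powers of $w$ reduce the analysis to one area estimate, which is an instance of Gersten's method [G].

*Proof.* Take $Y=y^j$, write $R=R(Y)$, and let $B=\langle x,y\mid r_1\rangle$.

**Upper bound.** Over $B$, replacing $y^jxy^{-j}$ by $x^{2^j}$ costs at most $1+2+\dots+2^{j-1}<2^j$. So $w=1$ in $B$, with area at most $2^{j+1}$. Deleting the 45 copies of $w$ from $R$ leaves $t$, so $\|t\|=O(2^j)$ in $P(y^j)$. The relator $r_2$ now gives $\|xy^{-1}\|=O(2^j)$, and $r_1$ gives the same bound for $x$ and $y$. Apply (2.1).

**Two facts about $B$.** The action on $\mathbb R$ in which $x$ adds 1 and $y$ multiplies by 2 shows that

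$$x^ay^b=1\text{ in }B\quad\Longrightarrow\quad a=b=0.\tag{3.1}$$

We also have

$$\|w^p\|_B\ge2^{j-1}\qquad(p\ne0).\tag{3.2}$$

To see this, work in the Cayley graph of $B$. Give weight $i$ to the $y$-edge starting at $x^{2i}$, for each $i\in\mathbb Z$, and weight 0 to all other edges. Every relator loop has signed total weight $0$ or $\pm1$. The loop $w$ crosses four $y$-edges that start in $\langle x\rangle$, namely those at $1$, $x^{2^j}$, $x^{2^j+1}$ and $x$. Its weight is therefore $-2^{j-1}$, and that of $w^p$ is $-p2^{j-1}$. This proves (3.2).

**Lower bound.** Suppose that $\|x\|<2^{j-1}$ in $P(y^j)$. Take a van Kampen diagram for $x$ of least area and draw its dual picture. This consists of disjoint small discs, the *cells*, and disjoint transversely oriented arcs labelled by generators. Around each cell one reads a relator or its inverse. Erase any closed arcs that meet no cell. By minimality:

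$(*)$ A simple closed curve that avoids the cells and reads a freely trivial word encloses no cell.

The $t$-arcs and $r_2$-cells join up into *corridors*. One side of a corridor reads a word in $x^{\pm1}$, and the other reads the same word in $y^{\pm1}$. Crossing a corridor in the direction of $t$ leads from its $y$-side to its $x$-side. No corridor reaches the boundary, since the boundary word is $x$.

The corridors and $R$-cells thus form a plane graph with vertices of degree 9, possibly together with some closed corridors. This figure is nonempty because $x\ne1$ in $B$. Choose an innermost component. Its bounded faces contain only $r_1$-cells. So the word read just inside each such face is trivial in $B$, with area less than $2^{j-1}$.

The component is not a closed corridor. Otherwise its inner side would have exponent sum zero by (3.1). Its outer side would then be freely trivial, contradicting $(*)$.

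The component therefore has $v\ge1$ vertices. Each vertex has nine *corners*, labelled $w^{\pm p}$ for $p=1,\dots,9$. Call corners 5 and 9 *turning*. These are the corners at which the exponent of $t$ changes sign. At every other corner, one of the two adjacent corridors shows its $x$-side and the other shows its $y$-side.

*No bounded face has just one corner.* Its word would be $w^{\pm p}x^a$ or $w^{\pm p}y^a$. Then $a=0$ by (3.1), contradicting (3.2).

*If a bounded face has just two corners, both are turning.* Otherwise its cyclic word has the form $w^{\pm p}x^aw^{\pm p'}y^b$. By (3.1), $a=b=0$. By (3.2), $p=p'$ and the two signs are opposite. So the corners belong to two $R$-cells of opposite orientations. An arc in the face along the $x$-side joins corresponding points of these cells and reads a freely trivial word $\alpha$. A curve closely surrounding the arc and the two cells reads $R'\alpha R'^{-1}\alpha^{-1}$, where $R'$ is a cyclic permutation of $R^{\pm1}$. This contradicts $(*)$.

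There are $2v$ turning corners, so at most $v$ bounded faces have two corners. All the others have at least three. By Euler's formula there are $9v/2-v+1$ bounded faces. Together they have at least

$$3(7v/2+1)-v>9v$$

corners, but the component has only $9v$. This contradiction shows that $\|x\|\ge2^{j-1}$. ∎

## 4. Short programs and Theorem 2

We now shorten $y^j$, using the familiar distortion of $\langle x\rangle$ in the Baumslag–Gersten group $G=\langle x,y,t\mid r_1,r_2\rangle$ [G].

A *program* starts with the integer $j=4$ and the word $u=x^4$. It then applies a sequence of the following instructions to both.

| Instruction | New integer | New word |
|---|---|---|
| increment | $j+1$ | $ux$ |
| double | $2j$ | $yuy^{-1}$ |
| exponentiate | $2^j$ | $(tut^{-1})\,x\,(tut^{-1})^{-1}$ |

To a program with output $(j,u)$ we associate the presentation $Q=P(tut^{-1})$.

**Lemma 5.** $Q$ presents the trivial group, and $h(Q)=j+O(\log j)$.

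*Proof.* We claim that replacing $u$ by $x^j$ costs at most $3j$ over $G$. Consequently, replacing $tut^{-1}$ by $y^j$ costs at most $4j$. The claim holds initially. If it holds at one stage, the costs after the three possible instructions are at most

$$3j,\qquad 3j+j,\qquad 8j+2^j.$$

The last is at most $3\cdot2^j$ because $j\ge4$. This proves the claim.

The word $R(Y)$ contains 180 copies of $Y^{\pm1}$. So the identity is a $(1+720j)$-map in both directions between $Q$ and $P(y^j)$. Apply (2.2) and Proposition 4. ∎

**The family.** Fix $n,s\ge1$. For $0\le k<2^s$, use the following program. First exponentiate $n$ times. Then append the $s$ binary digits of $k$, by doubling once for each digit and incrementing when the digit is 1. Finally exponentiate once more. The output is

$$j_k=2^{\,2^s\exp_n(4)+k}.$$

The program has at most $n+2s+1$ instructions. An exponentiation changes the word length from $L$ to $2L+5$, and the other instructions add at most 2. So the associated presentation $Q_k$ has length $O(2^n+s)$.

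Since $j_{k+1}=2j_k$ and $j_0\ge\operatorname{Tow}(n+3)$, we have:

$(**)$ For large $n$, any numbers $h_k=j_k+O(\log j_k)$, $0\le k<2^s$, differ pairwise by more than $\operatorname{Tow}(n)$.

*Proof of Theorem 2.* Let $q=\lfloor\varepsilon N\rfloor$ for a small absolute constant $\varepsilon>0$, and let $n=\lfloor\log_2q\rfloor$.

For (a), take $s=q$ and eliminate $y=txt^{-1}$ from each $Q_k$. This gives $2^q$ balanced two-generator presentations of length $O(q)$. To obtain more generators, add generators $g$ with relators $g$.

For (b), take $s=qn$, so that there are $2^{qn}$ presentations $Q_k$, of length $O(qn)$. Abbreviate them in the manner of [LN2, §6]:

1. Introduce a generator for each word of length between 2 and $n/3$ in $x^{\pm1},y^{\pm1},t^{\pm1}$. Define it from its longest proper prefix by a relator of length 3. There are $O(6^{n/3})=O(q)$ such words. Use them to rewrite the long relator with length $O(q)$.
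2. In each relator longer than 3, abbreviate pairs of adjacent letters by new generators until its length is 3.
3. If a generator occurs $r>3$ times, replace its occurrences by distinct copies $g_1,\dots,g_r$, and add the relators $g_ig_{i+1}^{-1}$ for $i<r$.

The result is balanced, has length $O(q)$, and has the form required in (b). Elimination recovers $Q_k$ from it.

In both cases the lengths are at most $N$ if $\varepsilon$ is small. By Lemma 3(iii), these modifications change $h$ by $O(q)$, which is $O(\log j_k)$. By Lemma 5 and $(**)$, the values of $h$ differ pairwise by more than $\operatorname{Tow}(n)$. A Tietze move changes $h$ by at most $1+2\log_2N$. So for large $N$ all pairwise distances exceed $\operatorname{Tow}(n-1)$. ∎

## 5. Spheres of linear size

A presentation is *stably AC-trivial* if it can be reduced to the empty presentation by Tietze moves, with any parameter, without adding or deleting empty relators. These moves allow us to replace a relator by any word equal to it modulo the other relators. In particular, they allow elimination.

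Each $Q$ is stably AC-trivial. Its third relator equals $t$ in $G$, so we may replace it by $t$. Then replace $r_2$ by $xy^{-1}$, replace $r_1$ by $x^{-1}$, and eliminate all three generators.

**Theorem (Andrews–Curtis [AC]).** Let $X$ be a finite 2-complex PL embedded in $\mathbb R^5$. If collapsing a spanning tree of $X$ gives a stably AC-trivial presentation, then a regular neighbourhood of $X$ is a PL 5-ball.

This is the standard handle-sliding argument, which applies because homotopic circles in a 4-manifold are isotopic. It is also used in [LN2].

**Proposition 6.** If a program with $\ell\ge1$ instructions outputs $j$, then there is a triangulation $S$ of $S^4$ of size $O(\ell)$ with $h(S)=j+O(\ell+\log j)$.

We lay the program out along a line and thicken it inside one fixed periodic triangulation. For other thickenings of linear size, see [ALSY].

*Proof.* **Step 1: a long thin 2-complex.** Take a path with vertices $0,\dots,\ell$ and edges $e_i$ from $i-1$ to $i$. At each vertex $i$ attach four loops $x_i,y_i,t_i,u_i$. Let $\varphi_i(x,y,t,u)$ be the word in the table of §4 for the $i$th instruction. Attach 2-cells for the following relations:

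- $u_0=x_0^4$;
- $e_ig_ie_i^{-1}=g_{i-1}$, for $g=x,y,t$ and $1\le i\le\ell$;
- $e_iu_ie_i^{-1}=\varphi_i(x_{i-1},y_{i-1},t_{i-1},u_{i-1})$, for $1\le i\le\ell$;
- the three relators of $P(tut^{-1})$, written in the letters $x_\ell,y_\ell,t_\ell,u_\ell$.

Call the result $X_0$. Collapsing the path gives a presentation of length $O(\ell)$, and eliminating all generators except $x_0,y_0,t_0$ gives $Q$. Hence the Andrews–Curtis theorem applies to $X_0$. By Lemmas 3 and 5,

$$h(X_0)=j+O(\ell+\log j).$$

Every 2-cell of $X_0$ has bounded perimeter and involves only one index or two consecutive indices. Each index is involved in boundedly many cells. The second barycentric subdivision of $X_0$ is therefore a simplicial complex of size $O(\ell)$, and its vertices can be numbered so that adjacent vertices differ by at most an absolute constant $b$.

This subdivision is thus a subcomplex of a fixed infinite complex $U$, whose simplices are the sets of at most three integers with diameter at most $b$.

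**Step 2: a fixed ambient triangulation.** Put $\Lambda=4b\mathbb Z$. The natural map $U\to\mathbb R$ descends to a map of compact polyhedra

$$U/\Lambda\longrightarrow\mathbb R/\Lambda\subset S^4\times\mathbb R/\Lambda.$$

Since $2+2<5$, general position makes this map homotopic to a PL embedding. Triangulate the target so that the image of each simplex is a subcomplex, and lift to the infinite cyclic cover.

We obtain a periodic triangulation $V$ of $S^4\times\mathbb R\cong\mathbb R^5\setminus\{0\}$ that contains a periodic subdivision of $U$. It does not depend on the program. So its vertex degrees are bounded, and it contains a subdivision $X$ of $X_0$ with boundedly many simplices in each cell.

**Step 3: the sphere.** Let primes denote barycentric subdivision. For a simplex $\sigma$ of $V$, let $H_\sigma$ be the closed star of its barycentre in $V''$. These stars have bounded size and form the standard handle decomposition of $V$ [RS, Chapter 6]. Two of them meet only when one simplex is a face of the other. If $\dim\sigma=i$, then

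$$\Bigl(H_\sigma,\ H_\sigma\cap\bigcup_{\tau\supsetneq\sigma}H_\tau\Bigr)\cong\bigl(D^i\times D^{5-i},\ D^i\times S^{4-i}\bigr).$$

The union $W=\bigcup_{\sigma\in X}H_\sigma$ is a regular neighbourhood of $X$, so it is a PL 5-ball. Therefore $S=\partial W$ is a triangulation of $S^4$ of size $O(\ell)$.

It remains to compare $h(S)$ with $h(X_0)$. Starting from $S$, add the handles $H_\sigma$ for $\sigma\in X$ in order of decreasing dimension. Each meets the preceding union in $D^i\times S^{4-i}$, which is simply connected because $i\le2$. So $W$ is obtained from $S$ by adding $O(\ell)$ patches.

The complex $W$ is also obtained from $X''$ by adding $O(\ell)$ patches. Indeed, $W$ is the order complex of the simplices $\alpha$ of $V'$ that meet $X$. Delete those not contained in $X$ in order of increasing dimension. When the vertex $\alpha$ is deleted, its link is a cone with apex $\alpha\cap X$, so its star is a patch.

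Lemma 3(iv) and (v) now give $h(S)=h(X_0)+O(\ell)$. ∎

Apply Proposition 6 to the family of §4 with $n=s$. Here $\ell\le3s+1=O(\log j_k)$, so $(**)$ gives the following.

**Corollary 7.** For all large $s$, there are $2^s$ triangulations $S_k$ of $S^4$, of size $O(s)$, whose values of $h$ differ pairwise by more than $\operatorname{Tow}(s)$.

Since a bistellar move changes $h$ by $O(1)$, this proves Theorem 1 for $S^4$.

## 6. Arbitrary manifolds

Suppose first that $M$ is connected, and fix a triangulation $T$ of it. Given a triangulation $S$ of $S^4$, remove an open 4-simplex from each of $T$ and $S$, and join them by a standard triangulated tube $\partial\Delta^4\times[0,1]$. The result $T\#S$ is a triangulation of $M$.

Let $T\vee S$ denote $T$ and $S$ joined by a single edge, the *bridge*, with base vertex at its end in $T$. Take the bridge to be a vertical edge of the tube. Adding the patch $\Delta^4\times[0,1]$ to $T\#S$ or to $T\vee S$ then gives the same complex.

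If $\pi_1M\ne1$, then $h(T\#S)$ is infinite. Nevertheless, nearby connected sums have summands with nearby values of $h$. The proof is Stallings's proof of Grushko's theorem [St], with the costs recorded.

**Proposition 8.** Let $D$ be sufficiently large in terms of $T$. Suppose that $S$ and $S'$ are triangulations of $S^4$ of size at most $D$, and that $T\#S$ and $T\#S'$ are at distance at most $D$. Then

$$h(S')\le h(S)+\exp_4(D).$$

*Proof.* In this proof, implied constants may depend on $T$. Composing the maps of Lemma 3 gives a $2^{O(D)}$-map

$$f:T\vee S\longrightarrow T\vee S'.$$

We have $F(T\vee S')=F(T)*F(S')$. Call elements of the first factor *red* and elements of the second *blue*, and do likewise for $T\vee S$. We use one fact about areas in $T\vee S'$:

$(\dagger)$ If a cyclic product of at least two alternately red and blue factors has area at most $A$, then at least two of the factors have area at most $A$.

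To prove it, take a van Kampen diagram for the unreduced product. The bridge lies in no triangle, so the edges mapping to it cut the diagram into a tree of subdiagrams. This tree has at least two leaves, and each leaf is bounded by a single factor.

**Setting up.** Let $g_1,\dots,g_d$ be red loops generating $\pi_1T$, with $d\ge0$ minimal. Let $\xi$ be any basis loop of $S'$, regarded as blue. Call $g_1,\dots,g_d,\xi$ the *targets*. They have length $O(D)$. By (2.1), it suffices to bound the area of $\xi$.

An *$(L,A)$-model* consists of the following data:

- a connected based graph $\Gamma$ with first Betti number $d$;
- a colouring of its edges red or blue, and a label on each oriented edge by an element of that colour, inverted when the edge is reversed;
- for each target $\gamma$, a based closed path $p_\gamma$ whose label can be replaced by $\gamma$ at cost at most $A$, where these paths have total length at most $L$.

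Any $\delta\in F(T\vee S)$ can be replaced by a word of length $O(|\delta|)$ in the $g_i$, at cost $O(a(S)|\delta|)$. To do so, delete its blue factors and rewrite what remains in the fixed complex $T$. By the definition of a $\lambda$-map, each target can therefore be replaced by a word of length $2^{O(D)}$ in the $f(g_i)$, at cost $2^{O(D)}a(S)$.

Take a wedge of $d$ circles, and subdivide the $i$th circle so that it spells $f(g_i)$ in red and blue factors. This gives an $(L_0,A_0)$-model with at most $L_0$ vertices, where

$$L_0=2^{O(D)},\qquad A_0=2^{O(D)}a(S).$$

**Simplifying a model.** Suppose that, in an $(L,A)$-model, some $p_\gamma$ has an edge whose colour differs from that of $\gamma$. Apply $(\dagger)$ to the label of $p_\gamma$ followed by $\gamma^{-1}$, merging adjacent factors of the same colour. Only one factor contains $\gamma^{-1}$. So $p_\gamma$ has a nonempty monochromatic subpath $\beta$ whose label has area at most $A$.

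If $\beta$ is closed, *delete* it from $p_\gamma$. The total length decreases, and $A$ at most doubles.

If $\beta$ is not closed, we *fold*. Reversing $\beta$ if necessary, suppose it runs from $u$ to $v$, where $v$ is not the base vertex. The colours play symmetric roles here, so suppose that $\beta$ is red.

1. Detach all blue edge-ends at $v$ and reattach them at $u$. The graph stays connected, because $\beta$ still joins $u$ to $v$, so its Betti number is unchanged. Repair the chosen paths by inserting at most $2L$ copies of $\beta^{\pm1}$.
2. Now only red edges meet $v$. Choose an edge $e$ leaving $v$ that is not a loop, and let $z$ be its label. Multiply the labels of edges entering $v$ on the right by $z$, and those of edges leaving $v$ on the left by $z^{-1}$. These labels stay red, and the labels of based closed paths do not change. The label of $e$ becomes trivial. Contract $e$.

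The result is a $(3L^2,3LA)$-model with one vertex fewer.

Repeat these operations as long as possible. There are fewer than $L_0$ folds, and each at most squares $3L$. So throughout the process

$$3L\le L_1:=(3L_0)^{2^{L_0}}.$$

Deletions shorten the paths, so the process stops within $L_0L_1$ operations. Each multiplies $A$ by at most $L_1$. The final value of $A$ thus satisfies

$$\log_2A\le\log_2A_0+L_0L_1\log_2L_1\le h(S)+\exp_3(O(D)).\tag{6.1}$$

**Conclusion.** In the final model, every $p_{g_i}$ is red and $p_\xi$ is blue. The fundamental group of the red component at the base vertex therefore surjects onto $\pi_1T$. By the minimality of $d$, that component has Betti number at least $d$. Since $\Gamma$ has Betti number $d$, the blue subgraph is a forest.

The label of the blue closed path $p_\xi$ is therefore trivial, and so $\|\xi\|\le A$ in $T\vee S'$. Retracting onto $S'$ gives the same bound there. Now (2.1) and (6.1) prove the proposition for large $D$. ∎

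*Proof of Theorem 1.* Take $s=\lfloor\varepsilon N\rfloor$, where the absolute constant $\varepsilon>0$ is small enough that the spheres $S_k$ of Corollary 7 have size at most $N/2$. For large $N$, the $2^s$ triangulations $T\#S_k$ of $M$ have size less than $N$.

Put $D=\operatorname{Tow}(s-4)$, which exceeds $N$ for large $N$. If two of these triangulations were at distance at most $D$, Proposition 8 would give

$$|h(S_k)-h(S_{k'})|\le\exp_4(D)=\operatorname{Tow}(s),$$

contradicting Corollary 7. This proves the theorem for connected $M$, with $C=2^{\varepsilon/2}$ and $c=\varepsilon/2$. Only the threshold for $N$ depends on $M$.

If $M$ is disconnected, apply the construction to one component $T$ and fix triangulations of the others. A sequence of moves between two of the resulting triangulations, followed by an isomorphism, may permute the components. Following the cycle through the chosen component gives a sequence from $T\#S_k$ to $T\#S_{k'}$ that is no longer. So the same bound holds. ∎
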